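\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\numberwithin{equation}{section}

\def\Homeo{\operatorname{Homeo}}
\def\Sym{\operatorname{Sym}}
\def\dv{\operatorname{div}}
\def\inv{^{-1}}
\def\f{\varphi}
\def\e{\varepsilon}
\def\R{\mathbf R}
\def\N{\mathbf N}
\def\Q{\mathbf Q}
\def\Z{\mathbf Z}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Groups of measure-preserving homeomorphisms]
{On automatic continuity for the groups of measure-preserving homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57S05; Secondary: 22A05, 54H11, 37A05}
\maketitle

\section{Introduction}

Let $M$ be a compact manifold and $\Homeo(M)$ its group of
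homeomorphisms, with the topology of uniform convergence. Mann
\cite{Mann} proved that every homomorphism from $\Homeo(M)$ to a
separable topological group is continuous. A topological group with
this property is said to have {\it automatic continuity}. The case of
the circle is due to Rosendal and Solecki \cite{RoSo}, and that of
surfaces to Rosendal \cite{Ro}. Later work deals with noncompact
manifolds and big mapping class groups \cite{Mann2,BDR}, and Chen and
Mann \cite{ChMa} have built on automatic continuity a structure theory
for actions of homeomorphism groups. In ergodic theory there is a
parallel result: Ben Yaacov, Berenstein and Melleray \cite{BBM}, using
work of Kittrell and Tsankov \cite{KiTs}, proved automatic continuity
for the group of all automorphisms of a standard probability space. A
recent survey is \cite{RoSu}.

The natural problem between these two theorems concerns the
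transformations that preserve both the topology and the measure. Let
$M$ be a closed connected smooth manifold of dimension $n\ge2$. Let
$\mu$ be a finite nonatomic Borel measure of full support on $M$, for
instance a Riemannian volume. The group $\Homeo(M,\mu)$ of
$\mu$-preserving homeomorphisms has been studied since the work of
Oxtoby and Ulam \cite{OU}. On its identity component Fathi \cite{Fa}
defined the {\it mass flow} homomorphism
\begin{equation}\label{flow}
\theta:\Homeo_0(M,\mu)\longrightarrow H_1(M;\R)/(\text{a discrete subgroup}),
\end{equation}
and he proved that $\ker\theta$ is simple when $n\ge3$. In dimension
two this fails \cite{CHS,CHMSS}. As far as we know, automatic
continuity of $\ker\theta$ has not been decided for any manifold of
dimension at least three. For the sphere $S^3$ the question is whether
the group of volume-preserving homeomorphisms has automatic
continuity.

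The known proofs do not apply. Those for $\Homeo(M)$ find tiny balls on
which a given homomorphism is under control, and then compress the
members of a cover of $M$ into these balls. An invariant measure
forbids the compression. The proofs for the probability space cut and
paste transformations along measurable sets, which destroys
continuity.

We settle the problem as follows (Theorem \ref{Main}). {\it If $n\ge3$,
then $\ker\theta$ has automatic continuity, and the full group
$\Homeo(M,\mu)$ has automatic continuity if and only if
$H_1(M;\R)=0$.} This is deduced from a statement valid also for
surfaces, which says that all discontinuity is of abelian origin
(Theorem \ref{Central}). {\it For every $n\ge2$ and every homomorphism
$\f$ from $\ker\theta$ to a separable group, the map
$(f,g)\mapsto\f([f,g])$ is continuous.} It follows that
$\Homeo(M,\mu)$ has automatic continuity exactly when its identity
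component is perfect. The answer is therefore negative for all closed
surfaces except possibly the projective plane, for which we do not know
whether the identity component is perfect.

Our starting point is the key lemma of Tolstykh's paper on Bergman's
property \cite[Lemma 2.1]{To}. There a structure is split into
infinitely many copies of itself. A diagonal argument, of the kind used
in \cite{DNT,Berg}, shows that one member of a given cover of the
automorphism group induces all automorphisms of one copy. A commutator
and the trick of Whitehead and Eilenberg then remove what happens on the
other copies. We use this scheme twice. The first time the copies have
disjoint supports, and we get control of homeomorphisms whose supports
are finely divided and of small measure. The second time the copies
are spread over almost the whole space but live at different
{\it scales}, and we get control of permutations of small cubes. These
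permutations allow us to replace a witness of discontinuity by a
periodic one. Iterating the replacement leads to a contradiction. The
iteration is modelled on the successive conjugations of Anosov and Katok
\cite{AK}, and the plan of treating small supports first is that of
\cite{BBM}.

All topological groups are Hausdorff, and $[a,b]=aba\inv b\inv$. We use
the maximum norm on $\R^n$, where $n\ge2$ throughout, and write
$\lambda$ for Lebesgue measure. A {\it box} is a product of $n$ bounded
nondegenerate intervals. The {\it support} of a homeomorphism is the
closure of the set of points it moves. For $X\subseteq\R^n$ we denote
by $G(X)$ the group of $\lambda$-preserving homeomorphisms of $\R^n$
whose support is a compact subset of $X$, and we put
$\|f\|=\sup_x|f(x)-x|$. If $X$ is compact, then $G(X)$ is a Polish
group under uniform convergence. For general $X$ we say that
$f_j\to1$ in $G(X)$ if $\|f_j\|\to0$ and all the supports lie in one
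compact subset of $X$. Sequences may be defined only for large $j$.

Section 2 contains the diagonal argument and its first application.
Section 3 provides the fragmentation lemma that we need. The main
construction is carried out in Section 4, and in Section 5 we pass from
cubes to closed manifolds.

\section{A class of homomorphisms that neglect small supports}

We begin with the diagonal argument, in a form suited to both of its
applications.

\begin{Lem}\label{Diagonal}
Let $(L_j:j\in\N)$ be groups, $\psi$ a homomorphism from their
unrestricted product $L$ to a separable group $H$, and $V$ a
neighbourhood of $1$ in $H$. Then for all but finitely many $j$ we have
$$
\psi([a,b])\in V\quad\text{for all }a,b\in L_j.
$$
\end{Lem}

\begin{proof}
Suppose that for each $j$ in an infinite set $J$ there are
$a_j,b_j\in L_j$ with $\psi([a_j,b_j])\notin V$. Take a symmetric
neighbourhood $V_0$ of $1$ with $V_0^8\subseteq V$ and a dense sequence
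$(h_m)$ in $H$. The sets $X_m=\psi\inv(h_mV_0)$ cover $L$, and
$\psi(X_m\inv X_m)\subseteq V_0^2$.

Partition $J$ into infinite sets $J_m$, $m\in\N$. For some $m$ the set
$X_m$ projects onto $\prod_{j\in J_m}L_j$. Otherwise we could choose,
for every $m$, an element of this product outside the projection of
$X_m$, and an element of $L$ having all these components would belong
to no $X_m$. Fix such an $m$.

For $I\subseteq J_m$ let $b_I\in L$ have coordinate $b_j$ at each
$j\in I$ and $1$ elsewhere. There are uncountably many sets $I$, so
there are $I\ne I'$ such that $b_I$ and $b_{I'}$ lie in the same $X_l$.
We may assume that there is $j\in I\setminus I'$. The element
$w=b_{I'}\inv b_I$ is trivial outside $J_m$ and has $j$th coordinate
$b_j$. Choose $x\in X_m\inv X_m$ which has $j$th coordinate $a_j$ and
is trivial on $J_m\setminus\{j\}$. Then $[a_j,b_j]=[x,w]$, and
$\psi([x,w])\in V_0^8\subseteq V$, a contradiction.
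\end{proof}

\begin{Rem}
The second paragraph is the argument of \cite[Lemma 2.1]{To}. Its
combination with a commutator and an uncountable family is familiar
from proofs of the small index property and of automatic continuity;
compare \cite{DNT,RoSo}.
\end{Rem}

A finite Borel measure on a compact manifold is {\it good} if it is
nonatomic, has full support and vanishes on the boundary. We shall use
the theorem of Oxtoby and Ulam (\cite{OU}, \cite[Section 3]{Fa}).

\begin{quote}
(OU) If $\nu,\nu'$ are good measures of the same total mass on a
compact connected manifold $X$, then there is a homeomorphism $k$ of
$X$, fixing $\partial X$ pointwise, with $\nu'(kA)=\nu(A)$ for all
Borel sets $A$.
\end{quote}

The following consequence is standard.

\begin{Lem}\label{Move}
Let $A_1,\ldots,A_s$ and $A_1',\ldots,A_s'$ be two families of pairwise
disjoint closed boxes in an open box $C$, with
$\lambda(A_i)=\lambda(A_i')$. Then some $g\in G(C)$ takes each $A_i$
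onto $A_i'$ by the affine map with positive diagonal linear part. In
particular, $g$ is a translation on $A_i$ if $A_i'$ is a translate of
$A_i$.
\end{Lem}

\begin{proof}
Since $n\ge2$, there is a compactly supported diffeomorphism $h$ of $C$
with the required restrictions: shrink the boxes, move them to their
destinations, and expand them. Let $C'\subset C$ be a closed box whose
interior contains all the boxes and the support of $h$. On the connected
manifold $C'\setminus\bigcup_i\operatorname{int}A_i$ the measures
$\lambda$ and $A\mapsto\lambda(hA)$ are good and have equal mass. Take
$k$ from (OU), extend it by the identity, and put $g=hk$.
\end{proof}

{\bf Definition.} An element of $G(\R^n)$ is {\it $\delta$-thin} if its
support lies in a finite union of pairwise disjoint open boxes, each of
diameter less than $\delta$, whose total measure is less than $\delta$.
Let $U\subseteq\R^n$ be open. A homomorphism $\f:G(U)\to H$ is
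{\it diffuse} if for every neighbourhood $V$ of $1$ in $H$ there is
$\delta>0$ such that $\f(f)\in V$ for all $\delta$-thin $f\in G(U)$.

\smallskip

We show that every homomorphism becomes diffuse once we disregard the
image of the homeomorphisms of a distant box. Let $e_1$ be the first
basis vector, and put
\begin{equation}\label{cubes}
U_0=(0,1)^n,\quad Q=[-1,2]^n,\quad
U^*=\operatorname{int}Q+3e_1,\quad \Omega=(-2,6)^n.
\end{equation}
The subgroups $G(Q)$ and $G(U^*)$ of $G(\Omega)$ commute.

\begin{Prop}\label{Swindle}
Let $\f$ be a homomorphism from $G(\Omega)$ to a separable group $H$,
and $V$ a neighbourhood of $1$ in $H$. There is $\delta>0$ such that
$\f(f)\in V\f(G(U^*))$ for every $\delta$-thin $f\in G(U_0)$.
\end{Prop}

\begin{proof}
Take a symmetric neighbourhood $V_0$ of $1$ with
$V_0^{4(n+1)}\subseteq V$, and let $W=\f\inv(V_0)$. The Polish group
$G(Q)$ is covered by countably many subsets $X$ with
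$X\inv X\subseteq W$, and one of them is somewhere dense. Hence, as in
\cite{Ro,Mann}, there is $\eta>0$ such that every $g\in G(Q)$ with
$\|g\|<\eta$ lies in the closure of $W\cap G(Q)$.

Cut $Q$ by coordinate hyperplanes into boxes of diameter less than
$\eta$. Call their interiors $C_1,\ldots,C_N$ the {\it cells} of the
subdivision. We claim that there is $\delta>0$ such that
\begin{equation}\label{claim}
G(A)\subseteq W^4\,G(U^*)
\end{equation}
whenever $A\subset C_1\cup\dots\cup C_N$ is a finite union of pairwise
disjoint closed boxes and $\lambda(A)<\delta$.

Choose points $p_a\in C_a$ with distinct second coordinates. Put
$$
d_j=2^{-j},\qquad D_{aj}=p_a+[2d_j,3d_j]^n,\qquad
t_j=2d_je_1,\qquad m_j=3\cdot2^{j-2},
$$
so that $2m_jt_j=3e_1$. We consider only $j\ge j_0$, where $j_0\ge2$ is
so large that $D_{aj}\subset C_a$ and the projections of all the cubes
$D_{aj}$ to the second axis are pairwise disjoint. For $s=0,1$ let
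$Y_j^s$ be the union of the convex hulls of the sets
$$
(D_{aj}+it_j)\cup(D_{aj}+(i+1)t_j),\qquad
1\le a\le N,\quad 0\le i<2m_j,\quad i\equiv s\ (\operatorname{mod}2).
$$
For fixed $s$, and all $a,i,j$, these hulls are pairwise disjoint
boxes. They lie in one compact subset of $\Omega$, and their diameters
$3d_j$ tend to zero. Thus the unrestricted product
$\prod_jG(Y_j^s)$ embeds naturally in $G(\Omega)$. By Lemma
\ref{Diagonal} we can fix $j$ such that all commutators of $G(Y_j^0)$
and all commutators of $G(Y_j^1)$ belong to $W$. Write $t=t_j$ and
$m=m_j$. Let $B$ be the union of the closed cubes of side $d_j/2$
concentric with the cubes $D_{aj}$, and let $\delta=(d_j/2)^n$.

Let $A$ be as in the claim and $f\in G(A)$. By Lemma \ref{Move}, an
element of $G(C_a)$ takes the boxes of $A\cap C_a$ to disjoint parallel
slices in the interior of the cube $B\cap C_a$. The product $g$ of these
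elements satisfies $\|g\|<\eta$ and $gA\subset\operatorname{int}B$. So
there is $w\in W\cap G(Q)$ with $wA\subset B$. Put $b_0=wfw\inv\in
G(B)$, and let $b_i\in G(B+it)$ be the conjugate of $b_0$ by the
translation through $it$. The elements $b_i$ have disjoint supports.

Lemma \ref{Move} gives $\tau_s\in G(Y_j^s)$ which acts as the
translation through $t$ on $B+it$ whenever $0\le i<2m$ and $i\equiv s$
modulo $2$. Then $W$ contains
\begin{align*}
c_0&=[b_0b_2\cdots b_{2m-2},\tau_0]
 =(b_0b_1\inv)(b_2b_3\inv)\cdots(b_{2m-2}b_{2m-1}\inv),\\
c_1&=[b_1b_3\cdots b_{2m-1},\tau_1]
 =(b_1b_2\inv)(b_3b_4\inv)\cdots(b_{2m-1}b_{2m}\inv).
\end{align*}
As in the trick of Whitehead and Eilenberg, the product telescopes:
$c_0c_1=b_0b_{2m}\inv$. The element $b_{2m}$ lies in $G(U^*)$ and
commutes with $w$. Therefore $f=w\inv c_0c_1w\cdot b_{2m}$, which proves
\eqref{claim}.

Now take $n+1$ subdivisions as above, no two of which have a cutting
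hyperplane in common. A point lies on at most $n$ coordinate
hyperplanes, so the cells of these subdivisions cover $[0,1]^n$. Let
$\delta$ be a Lebesgue number of this cover which is small enough for
the claim to hold for all $n+1$ subdivisions. A $\delta$-thin
$f\in G(U_0)$ is supported in finitely many disjoint closed boxes of
total measure less than $\delta$, each contained in a cell. Sorting the
boxes by subdivision, we get $f=f_0\cdots f_n$, where $f_i\in G(U_0)$
and $f_if_i^*\in W^4$ for some $f_i^*\in G(U^*)$. Hence
$ff_0^*\cdots f_n^*\in W^{4(n+1)}$, and the result follows.
\end{proof}

\section{Homeomorphisms close to the identity}

We need to cut a homeomorphism close to the identity into a number of
pieces that depends only on $n$. The method is that of Fathi \cite{Fa}:
cut topologically and then repair the measure. For quantitative
results on surfaces see \cite{Ser}. We give the details for the form
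used below.

\begin{Lem}\label{Repair}
Let $R$ be a closed box, and let $\nu_j$ be good measures on $R$ of
mass $\lambda(R)$ which converge weakly to $\lambda$. Then there are
homeomorphisms $k_j$ of $R$, fixing $\partial R$ pointwise, such that
$\nu_j(k_jA)=\lambda(A)$ for all Borel sets $A$, and $\|k_j\|\to0$.
\end{Lem}

\begin{proof}
It is enough to achieve $\limsup\|k_j\|\le\e$ for a given $\e>0$. Cut
$R$ into boxes $C_1,\ldots,C_N$ of diameter less than $\e$ by
hyperplanes which are null for every $\nu_j$. The numbers
$c_{ja}=\nu_j(C_a)-\lambda(C_a)$ tend to $0$, and $\sum_ac_{ja}=0$.
Choose smooth functions $\beta_a$ of integral $1$ supported in
$\operatorname{int}C_a$. For large $j$ the function
$\sigma_j=1+\sum_ac_{ja}\beta_a$ is positive, and its integral over
$C_a$ is $\nu_j(C_a)$. Applying (OU) in each $C_a$, we get $k_j'$ which
fixes $\partial R$ pointwise and satisfies $\|k_j'\|<\e$ and
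$\nu_j(k_j'A)=\int_A\sigma_j\,d\lambda$.

We finish by Moser's argument \cite{Mo}. Choose smooth vector fields
$\xi_a$, compactly supported in $\operatorname{int}R$, with
$\dv\xi_a=\beta_a-\beta_1$. Then $\zeta_j=\sum_ac_{ja}\xi_a$ tends to
zero uniformly, and $\dv\zeta_j=\sigma_j-1$. The time-one map $k_j''$ of
the time-dependent field $-\zeta_j/(1+t(\sigma_j-1))$ carries $\lambda$
to $\sigma_j\lambda$, and $\|k_j''\|\to0$. Put $k_j=k_j'k_j''$.
\end{proof}

The topological ingredient is the following case of the deformation
theorem of Edwards and Kirby \cite[Theorem 5.1]{EK}.

\begin{quote}
(EK) Let $\Sigma$ be a compact subset of an open box $C$, and let
$D\subseteq\R^n$ be closed. Let $f_j$ be homeomorphisms of $\R^n$ with
$\|f_j\|\to0$, all equal to the identity on one neighbourhood of $D$.
Then for large $j$ there are homeomorphisms $\tilde f_j$ of $\R^n$,
with $\|\tilde f_j\|\to0$, which fix $\Sigma\cup D$ pointwise and agree
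with $f_j$ outside a compact subset of $C$ independent of $j$.
\end{quote}

\begin{Lem}\label{Cut}
Let $I\times P\subset\R\times\R^{n-1}$ be an open box, $J\subseteq I$
an open interval, and $t\in J$. If $f_j\to1$ in $G(I\times P)$, then
there are $h_j\to1$ in $G(J\times P)$ such that $h_j=f_j$ on the
hyperplane $\Pi=\{x_1=t\}$.
\end{Lem}

\begin{proof}
Choose closed boxes $P_0,P_1,P_2$ in $P$, each in the interior of the
next, such that all $f_j$ are supported in $I\times P_0$. Let
$R=[t-\eta,t+\eta]\times P_2\subset J\times P$, where $\eta>0$. Apply
(EK) with $C=\operatorname{int}R$, $\Sigma=\{t\}\times P_1$ and
$D=\R\times(\R^{n-1}\setminus\operatorname{int}P_1)$. Note that
$\Pi\subseteq\Sigma\cup D$. For large $j$ the homeomorphism
$h_j'=f_j\tilde f_j\inv$ is supported in $\operatorname{int}R$ and
agrees with $f_j$ on $\Pi$, and $\|h_j'\|\to0$.

Let $\Pi_\pm$ be the closed half-spaces bounded by $\Pi$, and put
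$R_\pm=R\cap\Pi_\pm$. The measure $A\mapsto\lambda(h_j'A)$ vanishes on
$\partial R$ and on $\Pi$, so it is good on each of $R_\pm$. The map
$\tilde f_j$ has compact support and fixes $\Pi$ pointwise, so it
preserves $\Pi_\pm$. Thus $h_j'\Pi_\pm=f_j\Pi_\pm$, and for a large
ball $B$ we have
$$
\lambda(h_j'(B\cap\Pi_\pm))=\lambda(f_j(B\cap\Pi_\pm))=\lambda(B\cap\Pi_\pm).
$$
Since $h_j'$ is the identity outside $R$, this gives
$\lambda(h_j'R_\pm)=\lambda(R_\pm)$. Let $k_j^\pm$ be given by Lemma
\ref{Repair} on $R_\pm$ and extended by the identity. Then
$h_j=h_j'k_j^+k_j^-$ is as required.
\end{proof}

A {\it comb} is a nonempty finite union of bounded open intervals of
$\R$ with pairwise disjoint closures.

\begin{Prop}\label{Fragment}
Let $E,E_0,E_1$ be combs with $E=E_0\cup E_1$, and let $f_j\to1$ in
$G(E^n)$. Then for large $j$
$$
f_j=\prod_{s\in\{0,1\}^n}f_{j,s},\qquad\text{where }
f_{j,s}\to1\text{ in }G(E_{s_1}\times\dots\times E_{s_n})
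$$
and the factors are in lexicographic order.
\end{Prop}

\begin{proof}
We cut in one coordinate after another. The group of a finite disjoint
union of open boxes is the direct product of the groups of these boxes.
It therefore suffices to take $f_j\to1$ in $G(I\times P)$, where $I$ is
a component of $E$ and $P$ is an open box in $\R^{n-1}$, and to write
$f_j=f_j^0f_j^1$ with $f_j^s\to1$ in $G((I\cap E_s)\times P)$.

Choose $t_0<\dots<t_N$ in $I$ such that the supports lie in
$[t_0,t_N]\times P$ and the intervals $[t_{i-1},t_i]$ are contained
alternately in $E_0$ and in $E_1$, starting with either. The points
$t_1,\ldots,t_{N-1}$ then lie in $E_0$. Surround them by disjoint open
intervals in $E_0\cap(t_0,t_N)$ and apply Lemma \ref{Cut} to each.
Multiplying the results, we get $h_j\to1$ in $G((I\cap E_0)\times P)$
such that $h_j\inv f_j$ fixes every hyperplane $x_1=t_i$ pointwise.
Hence $h_j\inv f_j$ is the commuting product of its restrictions to the
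strips $t_{i-1}\le x_1\le t_i$. Let $f_j^1$ be the product of the
restrictions belonging to $E_1$, and let $f_j^0$ be $h_j$ times the
product of the others.
\end{proof}

\section{Continuity of diffuse homomorphisms}

In this section $H$ is a Polish group. Let $\psi$ be a homomorphism to
$H$ from a Polish group or from a group $G(U)$. We put
$$
S(\psi)=\{y\in H:\ \psi(a_j)\to y\text{ for some sequence }a_j\to1\}.
$$
For a Polish domain this is the {\it characteristic group} of $\psi$;
see \cite[Section 2]{RoSu}. We need a standard fact about it.

\begin{Lem}\label{Open}
Let $L$ be a Polish group, $\psi:L\to H$ a homomorphism, and
$a_j\to1$ in $L$. Then $\psi(a_j)=z_jh_j$ with $z_j\in S(\psi)$ and
$h_j\to1$.
\end{Lem}

\begin{proof}
The closure $\widetilde L$ of the graph of $\psi$ in $L\times H$ is a
Polish group. Its projection onto $L$ is open by the open mapping
theorem, so there are $(a_j,h_j)\in\widetilde L$ with $h_j\to1$. Then
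$(1,\psi(a_j)h_j\inv)\in\widetilde L$, which means that
$\psi(a_j)h_j\inv\in S(\psi)$.
\end{proof}

A comb is {\it regular} if its intervals have equal length. An
{\it array} is a set $E^n$, where $E$ is a regular comb. Its components
are congruent open cubes. We write $|E|$ for the length of a subset $E$
of $\R$. Here is the second application of the diagonal argument.

\begin{Lem}\label{Perm}
Let $E^n$ be an array, $\f:G(E^n)\to H$ a homomorphism, $V$ a
neighbourhood of $1$ in $H$, and $\kappa>0$. Let $q=k^n$, where
$k\ge2$ is an integer. Then there is a regular comb $E'$, with closure
in $E$, such that

{\em (i)} the intervals of $E'$ have length less than $\kappa$, and
$|E\setminus E'|<\kappa$;

{\em (ii)} $(E')^n$ is the disjoint union of translates $T+v_i$,
$0\le i<q$, of an array $T$, with $v_0=0$;

{\em (iii)} for every cycle $\pi$ of odd length in
$\Sym\{0,\ldots,q-1\}$ there is $\rho_\pi\in G(E^n)$ with
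$\f(\rho_\pi)\in V$ and
\begin{equation}\label{perm}
\rho_\pi(x+v_i)=x+v_{\pi(i)}\qquad(x\in T,\ 0\le i<q).
\end{equation}
\end{Lem}

\begin{proof}
Define regular combs $E=E_0\supset E_1\supset\cdots$ as follows. Cut
each interval of $E_j$ into $k$ equal parts, and replace the parts by
slightly shorter concentric open intervals of a common length. The
result is $E_{j+1}$. We arrange that the length lost in all the steps
together is less than $\kappa$. Each cube of $E_j^n$ contains $q$ cubes
of $E_{j+1}^n$, always in the same pattern. Taking the one with the
smallest coordinates from each cube of $E_j^n$ gives an array $T_j$.
The set $E_{j+1}^n$ is the disjoint union of $q$ translates of $T_j$,
one for each place in the pattern.

For $j\ge1$ let $L_j$ be the group of all elements of $G(E_j^n)$ which

(a) act in the same way on all cubes of $E_j^n$, when these are
identified by translations, and

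(b) permute the $q$ translates of $T_j$ by translations, as in
\eqref{perm}.

By Lemma \ref{Move}, the group $L_j$ induces all $q!$ permutations.

Let $i<j$. An element of $L_j$ is supported in $E_{i+1}^n$ and acts in
the same way on all its cubes, while an element of $L_i$ permutes these
cubes by translations. So $L_i$ and $L_j$ commute. Also
$\|g\|\le k^{-j}|E|$ for $g\in L_j$. Thus for any $g_j\in L_j$ the
partial products of $\prod_{j\ge1}g_j$ and their inverses converge
uniformly. We obtain a homomorphism
$$
\prod_{j\ge1}L_j\longrightarrow G\bigl(\overline{E_1^n}\bigr)\subseteq G(E^n)
$$
which is the inclusion on each factor. By Lemma \ref{Diagonal}, for
large $j$ all commutators of $L_j$ are mapped into $V$. A cycle of odd
length is conjugate to its square, so it is a commutator in the
symmetric group and is induced by a commutator of $L_j$. Take
$E'=E_{j+1}$ and $T=T_j$ with $j$ large.
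\end{proof}

In the situation of the lemma we identify $G((E')^n)$ with $G(T)^q$ by
means of the translations through $v_i$, and write its elements as
tuples $(a_0,\ldots,a_{q-1})$. An element $b\in G(T)$ is itself the
tuple $(b,1,\ldots,1)$. Conjugation by $\rho_\pi$ moves the entry in
place $i$ to place $\pi(i)$. Hence every $\rho_\pi$ commutes with the
image of the homomorphism
$$
\Delta:G(T)\to G(E^n),\qquad\Delta(b)=(b,b,\ldots,b).
$$
We call such a homomorphism a {\it diagonal embedding}. It satisfies
$\|\Delta(b)\|=\|b\|$ and takes $\delta$-thin elements to
$q\delta$-thin ones. Its whole image is supported in one compact
subset of $E^n$.

The next lemma is the heart of the proof. It produces an element with
small image which has a conjugate with large image, and it does so in
a way that can be repeated.

\begin{Lem}\label{Step}
Let $U$ be an array, $\f:G(U)\to H$ a diffuse homomorphism, and
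$O\subseteq H$ an open set which meets $S(\f)$. Let $V$ be a
neighbourhood of $1$ in $H$, and $\e>0$. Then there are a diagonal
embedding $\Delta:G(T)\to G(U)$ and elements $\rho,g\in G(U)$ such that

{\em (i)} $\rho$ commutes with $\Delta(G(T))$, and $\f(\rho)\in V$;

{\em (ii)} $\|g\|<\e$ and $\f(g\rho g\inv)\in O$;

{\em (iii)} the homomorphism $\f'(b)=\f(g\Delta(b)g\inv)$ from $G(T)$
to $H$ is diffuse, and $O$ meets $S(\f')$.
\end{Lem}

\begin{proof}
Let $U=E^n$. Take $y\in O$ and $f_j\to1$ in $G(U)$ with
$\f(f_j)\to y$.

{\it Choice of constants.} Take an open neighbourhood $V_0\subseteq V$
of $1$ with $yV_0^5\subseteq O$, and $\delta_0>0$ such that $\f$ maps
$\delta_0$-thin elements into $V_0$. Next fix an odd $k\ge3$ such that
$q=k^n$ satisfies $2\lambda(U)/q<\delta_0$. Consider the group word
$$
w(x;r_1,\ldots,r_{q-2})=x\,[x\inv,r_1]\cdots[x\inv,r_{q-2}].
$$
Since $w(y;1,\ldots,1)=y$, there is a neighbourhood $V_1\subseteq V_0$
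of $1$ such that
\begin{equation}\label{word}
w(x;r_1,\ldots,r_{q-2})\in yV_0\quad
\text{whenever }x\in yV_1^{2^n}\text{ and all }r_i\in V_1.
\end{equation}
Take a positive $\delta_1\le\delta_0$ such that $\f$ maps
$\delta_1$-thin elements into $V_1$, and $\kappa>0$ with
$2\kappa\max(1,|E|^{n-1})<\delta_1$. Only now do we apply Lemma
\ref{Perm}, with $V_1$, $\kappa$ and $k$. It gives $E'$, $T$, $\Delta$
and the elements $\rho_\pi$. Let $\rho$ correspond to the $q$-cycle
$i\mapsto i+1$. For $1\le i\le q-2$ let $\rho_i$ correspond to the
$3$-cycle $0\mapsto i\mapsto q-1\mapsto0$. Then (i) holds. By the choice
of $q$ and $\kappa$,
\begin{equation}\label{two}
\f\text{ maps every tuple with at most two nontrivial entries into }V_0.
\end{equation}

{\it Approximation of $y$ by diagonal elements.} Choose a comb $E''$
with $E=E'\cup E''$ and $|E''|<2\kappa$. By Proposition
\ref{Fragment}, $f_j$ is the product of an element $f_j'$, where
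$f_j'\to1$ in $G((E')^n)$, followed by $2^n-1$ elements which are
$\delta_1$-thin. Hence $\f(f_j')\in yV_1^{2^n}$ for large $j$.

For any tuple $f=(c_0,\ldots,c_{q-1})$, the commutator
$[f\inv,\rho_i]=f\inv\cdot\rho_if\rho_i\inv$ has the entry $c_i\inv c_0$
in place $i$, and the entry $1$ in all places other than $0$, $i$ and
$q-1$. So $w(f;\rho_1,\ldots,\rho_{q-2})$ has the entry $c_0$ in each of
the places $1,\ldots,q-2$. It thus differs from $\Delta(c_0)$ in at
most two places. Let $a_j$ be the entry of $f_j'$ in place $0$. Then
$a_j\to1$ in $G(T)$, and \eqref{word} and \eqref{two} give
\begin{equation}\label{diag}
\f(\Delta(a_j))\in yV_0^2\quad\text{for large }j.
\end{equation}

{\it Passage to a convergent sequence.} Let $\Lambda$ be the closure of
$\f(G(T))$, and let $r=\f(\rho)$. The groups $r^i\Lambda r^{-i}$,
$0\le i<q$, commute with one another, because the sets $T+v_i$ are
disjoint. For $x\in\Lambda$ put
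$$
D(x)=\prod_{i=0}^{q-1}r^ixr^{-i},\qquad
P(x)=\prod_{i=0}^{q-1}r^ix^ir^{-i}.
$$
Both maps are continuous, $D$ is a homomorphism, and $P(x)$ commutes
with $D(x)$. For $b\in G(T)$ we have
$$
D(\f(b))=\f(\Delta(b)),\qquad
P(\f(b))=\f\bigl((1,b,b^2,\ldots,b^{q-1})\bigr).
$$
Let $K\subset T$ be a compact set containing the supports of the $a_j$.
By Lemma \ref{Open}, $\f(a_j)=z_jh_j$ with $z_j\in S(\f|_{G(K)})$ and
$h_j\to1$. Both factors lie in $\Lambda$. By \eqref{diag},
$D(z_j)=\f(\Delta(a_j))D(h_j)\inv$ lies in $yV_0^3$ for large $j$. Fix
one such $z=z_j$. We then have a sequence $(b_m)$ with
$$
b_m\to1\text{ in }G(T),\qquad\f(b_m)\to z,\qquad D(z)\in yV_0^3\subseteq O.
$$

{\it Choice of $g$.} Put $g_m=(1,b_m,b_m^2,\ldots,b_m^{q-1})$. Then
$\|g_m\|\to0$ and $[g_m,\rho]=(b_m^{1-q},b_m,\ldots,b_m)$, so that
$$
g_m\rho g_m\inv=\Delta(b_m)\cdot b_m^{-q}\cdot\rho.
$$
The set $yV_0^3$ is open and $\f(\Delta(b_m))\to D(z)$. Together with
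\eqref{two} this shows that $\f(g_m\rho g_m\inv)\in yV_0^5\subseteq O$
for large $m$. Moreover,
$$
\f(g_m)D(z)\f(g_m)\inv\longrightarrow P(z)D(z)P(z)\inv=D(z)\in O.
$$
Fix $g=g_m$ with $m$ so large that (ii) holds and
$y'=\f(g)D(z)\f(g)\inv$ lies in $O$. Then $\f'(b_l)\to y'$ as
$l\to\infty$, so $y'\in O\cap S(\f')$. Finally, $\f\circ\Delta$ is
diffuse, and hence so is its conjugate $\f'$.
\end{proof}

\begin{Th}\label{Diffuse}
If $U$ is an array and $\f:G(U)\to H$ is a diffuse homomorphism to a
Polish group, then $S(\f)=\{1\}$.
\end{Th}

\begin{proof}
Otherwise there is an open set $O$ which meets $S(\f)$ and whose
closure does not contain $1$. Starting with $T_0=U$ and $\f_0=\f$, we
apply Lemma \ref{Step} repeatedly, always with this set $O$. The $m$th
application is made to $\f_{m-1}:G(T_{m-1})\to H$, with parameters $V$
and $\e$ to be specified. It gives $\Delta_m:G(T_m)\to G(T_{m-1})$,
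elements $\rho_m,g_m\in G(T_{m-1})$, and the next homomorphism
$\f_m(b)=\f_{m-1}(g_m\Delta_m(b)g_m\inv)$.

Let $\iota_m=\Delta_1\circ\dots\circ\Delta_m$, with $\iota_0$ the
identity, and define the following elements of $G(U)$:
$$
\tilde\rho_m=\iota_{m-1}(\rho_m),\qquad
\tilde g_m=\iota_{m-1}(g_m),\qquad
u_m=\tilde g_1\cdots\tilde g_m,\qquad u_0=1.
$$
By induction $\f_m(b)=\f(u_m\iota_m(b)u_m\inv)$. Consequently
\begin{align}
\f(\tilde\rho_m)&=\f(u_{m-1})\inv\f_{m-1}(\rho_m)\f(u_{m-1}),\label{small}\\
\f(u_m\tilde\rho_mu_m\inv)&=\f_{m-1}(g_m\rho_mg_m\inv)\in O.\label{large}
\end{align}
The element $u_{m-1}$ is known before the $m$th application. By
\eqref{small} we can therefore choose the neighbourhoods $V$ so that
$\f(\tilde\rho_m)\to1$. Since $\|\tilde g_m\|=\|g_m\|$, we can choose
$\e$ so that $u_m$ and $u_m\inv$ are uniformly within $2^{-m}$ of
$u_{m-1}$ and $u_{m-1}\inv$, respectively. All $\tilde g_m$ with
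$m\ge2$ lie in the image of $\Delta_1$, so the $u_m$ are supported in
one compact subset of $U$. Hence they converge to some $u\in G(U)$.

For $l>m$ the element $\tilde g_l$ lies in
$\iota_{m-1}(\Delta_m(G(T_m)))$ and so commutes with $\tilde\rho_m$. It
follows that $u\tilde\rho_mu\inv=u_m\tilde\rho_mu_m\inv$. By
\eqref{large},
$$
\f(u)\f(\tilde\rho_m)\f(u)\inv\in O\quad\text{for all }m.
$$
The left-hand side tends to $1$, which contradicts the choice of $O$.
\end{proof}

We return to the cubes \eqref{cubes}.

\begin{Cor}\label{Local}
Let $\f$ be any homomorphism from $G(\Omega)$ to a Polish group. Then
every element of $S(\f|_{G(U_0)})$ commutes with $\f(G(U_0))$.
\end{Cor}

\begin{proof}
Let $H_1$ be the closure of $\f(G(U_0)G(U^*))$, and let $N$ be the
closure of $\f(G(U^*))$. The group $N$ centralizes $\f(G(U_0))$ and is
normal in $H_1$. By Proposition \ref{Swindle}, the induced
homomorphism from $G(U_0)$ to the Polish group $H_1/N$ is diffuse.
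Theorem \ref{Diffuse} now gives $S(\f|_{G(U_0)})\subseteq N$.
\end{proof}

\section{Closed manifolds}

Let $M$ be a closed connected smooth manifold of dimension $n\ge2$, and
$\mu$ a good measure on $M$. The smooth structure plays no part except
in the following results, which we quote from Fathi \cite{Fa}.

\begin{itemize}
\item[F1.] The Polish group $\Homeo(M,\mu)$ is locally contractible. In
particular, $\Homeo_0(M,\mu)$ is an open subgroup.
\item[F2.] The homomorphism \eqref{flow} is continuous and surjective.
\item[F3.] For every cover of $M$ by open balls, $\ker\theta$ is the
group generated by the $\mu$-preserving homeomorphisms with compact
support in a member of the cover.
\item[F4.] If $n\ge3$, then $\ker\theta$ is perfect.
\end{itemize}

Write $\Gamma$ for the Polish group $\ker\theta$. The next lemma spares
us any estimate of the number of factors in F3 and F4.

\begin{Lem}\label{Analytic}
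Let $\psi:L\to H$ be a homomorphism of Polish groups. Suppose that $L$
is covered by the images of countably many continuous maps
$p_m:X_m\to L$, where each $X_m$ is a Polish space and each
$\psi\circ p_m$ is continuous. Then $\psi$ is continuous.
\end{Lem}

\begin{proof}
For open $O\subseteq H$, the set
$\psi\inv(O)=\bigcup_mp_m((\psi\circ p_m)\inv(O))$ is analytic, so it
has the Baire property. A Baire measurable homomorphism of Polish
groups is continuous. See \cite[21.6 and 9.10]{Ke} for these two facts.
\end{proof}

Recall that a separable topological group embeds in a product of second
countable groups \cite{Gu}, and hence, by completing the factors, in a
product of Polish groups. In questions of continuity we may therefore
assume that the target is Polish and that the image is dense.

\begin{Th}\label{Central}
Let $\f$ be a homomorphism from $\Gamma$ to a separable group $H$.
Then the map $(f,g)\mapsto\f([f,g])$ is continuous on
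$\Gamma\times\Gamma$. If $H$ is Polish and $\f(\Gamma)$ is dense, then
the induced homomorphism $\bar\f$ from $\Gamma$ to the quotient of $H$
by its centre $Z(H)$ is continuous.
\end{Th}

\begin{proof}
The commutator map of $H$ factors through a continuous map from
$H/Z(H)\times H/Z(H)$ to $H$. So it is enough to prove the second
statement.

Call an open embedding $\chi:\Omega\to M$ a {\it chart} if it takes
$\lambda$ to a constant multiple of $\mu$ on its image. Every point of
$M$ is interior to a closed ball with $\mu$-null boundary. Applying
(OU) to this ball and composing with a homothety, we see that the point
lies in $\chi(U_0)$ for some chart $\chi$. By F3, each chart identifies
$G(\Omega)$ with a subgroup of $\Gamma$.

Cover $M$ by the interiors of closed balls $B_1,\ldots,B_s$, so small
that whenever $B_i$ meets $B_{i'}$ the union $B_i\cup B_{i'}$ lies in
one set $\chi(U_0)$. Let $\Gamma_i$ be the closed subgroup of $\Gamma$
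consisting of the $\mu$-preserving homeomorphisms supported in $B_i$.
By F3 these subgroups generate $\Gamma$.

For all $i,i'$, the set $S(\f|_{\Gamma_i})$ centralizes
$\f(\Gamma_{i'})$. If $B_i$ and $B_{i'}$ are disjoint, this is because
$\Gamma_i$ and $\Gamma_{i'}$ commute. Otherwise it follows from
Corollary \ref{Local}. Thus $S(\f|_{\Gamma_i})\subseteq Z(H)$, and by
Lemma \ref{Open} the restriction of $\bar\f$ to each $\Gamma_i$ is
continuous. It remains to apply Lemma \ref{Analytic} to $\bar\f$ and
the multiplication maps
$\Gamma_{i_1}\times\dots\times\Gamma_{i_m}\to\Gamma$.
\end{proof}

\begin{Th}\label{Main}
Let $M$ be a closed connected smooth manifold of dimension $n\ge2$, and
$\mu$ a good measure on $M$.

{\em (i)} If $n\ge3$, then the kernel of the mass flow homomorphism has
automatic continuity.

{\em (ii)} The group $\Homeo(M,\mu)$ has automatic continuity if and
only if $\Homeo_0(M,\mu)$ is perfect.

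{\em (iii)} For $n\ge3$ the conditions in {\em (ii)} hold if and only
if $H_1(M;\R)=0$. They fail if $n=2$ and $M$ is not the projective
plane.
\end{Th}

\begin{proof}
(i) Suppose that $\Gamma$ is perfect, and let $\f$ be a homomorphism
from $\Gamma$ to a Polish group. The images of the maps
$$
p_m:\Gamma^{2m}\to\Gamma,\qquad
p_m(f_1,g_1,\ldots,f_m,g_m)=[f_1,g_1]\cdots[f_m,g_m],
$$
cover $\Gamma$, and each $\f\circ p_m$ is continuous by Theorem
\ref{Central}. By Lemma \ref{Analytic}, $\f$ is continuous. So $\Gamma$
has automatic continuity whenever it is perfect, and F4 gives (i).

(ii) If $\Homeo_0(M,\mu)$ is perfect, then it equals $\Gamma$ and has
automatic continuity by the previous paragraph. It is open in
$\Homeo(M,\mu)$, which therefore has automatic continuity as well.

If $\Homeo_0(M,\mu)$ is not perfect, then it has a nontrivial
homomorphism to $\Q/\Z$, as every nontrivial abelian group does. By F1
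the kernel has countable index in $\Homeo(M,\mu)$. The action on its
cosets is a homomorphism from $\Homeo(M,\mu)$ to the symmetric group of
a countable set, which is separable and totally disconnected. This
homomorphism is nontrivial on the connected group $\Homeo_0(M,\mu)$, so
it is discontinuous.

(iii) If $H_1(M;\R)\ne0$, then $\Homeo_0(M,\mu)$ is not perfect, by F2.
If $H_1(M;\R)=0$ and $n\ge3$, then it is perfect, by F4. The only
closed surfaces with $H_1(M;\R)=0$ are the projective plane and the
sphere, and $\Homeo_0(S^2,\mu)$ is not perfect by (OU) and a theorem of
Cristofaro-Gardiner, Humili\`ere and Seyfaddini \cite{CHS}.
\end{proof}

The homeomorphism group of a compact metrizable space and the unitary
group of a separable Hilbert space are Polish. The centre of an
irreducible group of unitary operators consists of scalars. Theorems
\ref{Main} and \ref{Central} therefore give the following.

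\begin{Cor}
{\em (i)} If $n\ge3$, then every action of $\ker\theta$ by
homeomorphisms of a compact metrizable space is continuous, and every
unitary representation of $\ker\theta$ on a separable Hilbert space is
strongly continuous.

{\em (ii)} If $n=2$, then every irreducible unitary representation of
$\ker\theta$ on a separable Hilbert space is continuous as a projective
representation.
\end{Cor}

\end{document}
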